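# A short proof of the Kharaghani–Suda bounds for linked systems of symmetric group divisible designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kharaghani and Suda showed that linked systems of symmetric group divisible designs correspond to certain 4-class association schemes, and used the Krein parameters of these schemes to bound the size of a system. We derive all three of their bounds from one elementary matrix identity, without association schemes. The lemma behind the identity also gives the correspondence. The third bound, as printed in their arXiv paper, is too small by 1. We prove the corrected bound and show that it is attained infinitely often.

## 1. Statements and background

Let $m,n\ge2$, and put
$$v=mn,\qquad d=m(n-1),\qquad K=I_m\otimes J_n .$$
Here $I$ and $J$ denote identity and all-ones matrices, of order $v$ when there is no subscript.

A *linked system* with parameters $(v,k,m,n,\lambda_1,\lambda_2)$ consists of $f\ge 2$ disjoint $v$-sets $\Omega_1,\dots,\Omega_f$, called *fibres*, and $\Omega_i\times\Omega_j$ matrices $A_{ij}=A_{ji}^{\top}$ $(i\ne j)$ with entries in $\{0,1\}$. For some constants $\sigma,\tau$ and all distinct indices, they must satisfy
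$$A_{ij}A_{ji}=(k-\lambda_1)I+(\lambda_1-\lambda_2)K+\lambda_2J, \tag{L1}$$
$$A_{ij}A_{jl}=\sigma A_{il}+\tau(J-A_{il}). \tag{L2}$$
The diagonal of (L1) shows that every $A_{ij}$ has row and column sums $k$.

We keep the standing assumptions of Kharaghani and Suda [4]:
$$0<k<v,\qquad \lambda_1\ne\lambda_2,\qquad k>\lambda_1 .$$
The last is tacit in [4]. The authors record it as a hypothesis of those theorems in a footnote in [5, §4].

Replacing every $A_{ij}$ by $J-A_{ij}$ gives the *complementary* system, in which $k$ becomes $v-k$ and $\sigma-\tau$ changes sign. We will see that $\sigma\neq\tau$ when $f\ge3$. So, as in [4, §3], one may normalise to $\sigma>\tau$.

**Theorem 1** (the bounds; [4, Theorem 4.6], with (iii) corrected). *Consider a linked system with $f\ge3$ and $\sigma>\tau$.*

*(i) If $n=2$, then $k=m$ and $f\le \frac m2+1$.*

*(ii) If $n\ge3$ and $2k\le v$, then*
$$f\le\frac{(d+2)(d-1)}{2(v-1)}.$$

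*(iii) If $n\ge3$ and $2k>v$, then*
$$f\le 1+\rho,\qquad\text{where}\quad \rho=\frac{m(n-2)}{2k-v}\sqrt{\frac{k(v-k)}{d}} .$$

**The correction.** All references to [4] are to its arXiv version, where (iii) reads $f\le\rho$. That statement is false: Proposition 4 below gives infinitely many systems with $f=1+\rho$. The slip is in the last step of the proof in [4]. The inequality $q_{1,1}^1\ge0$ used there is, by the formula in that paper's appendix, exactly $f\le1+\rho$.

To state the correspondence, consider symmetric $(0,1)$-matrices of order $fv$ of the form
$$R_0=I_{fv},\qquad R_1=I_f\otimes(K-I),\qquad R_4=I_f\otimes(J-K),$$
$$R_2=(A_{ij})\ \text{ with zero diagonal blocks},\qquad R_3=(J_f-I_f)\otimes J-R_2 .$$
They form an *association scheme* if they are nonzero and $R_aR_b=\sum_c p_{ab}^cR_c$ for some numbers $p_{ab}^c$. Up to the order of the points, these are all the symmetric 4-class schemes in which relations $0,1,4$ together form an equivalence relation and relation $1$ induces $m$ disjoint $n$-cliques on each class.

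Write $R_a^{ij}$ for the $(i,j)$ block of $R_a$. The scheme is *uniform* if both of the following hold:

- Both $R_2$ and $R_3$ occur between any two fibres, that is, the quotient scheme has one class.
- $R_a^{ij}R_b^{jl}=\sum_c t_{ab}^cR_c^{il}$ whenever both factors are nonzero, with $t_{ab}^c$ independent of $i,j,l$.

**Theorem 2** (the correspondence; [4, Theorems 4.1 and 4.3]). *Let $f\ge2$, and consider the condition*
$$A_{ij}K=KA_{ij}=\tfrac km J\qquad(i\ne j). \tag{$*$}$$

*(a) A linked system satisfying $(*)$ gives a uniform association scheme $R_0,\dots,R_4$. For $f\ge3$, condition $(*)$ is automatic.*

*(b) Conversely, let $R_0,\dots,R_4$ be a uniform association scheme with $p_{22}^0>p_{22}^1$. Then the $A_{ij}$ form a linked system satisfying $(*)$, with $(k,\lambda_1,\lambda_2)=(p_{22}^0,p_{22}^1,p_{22}^4)/(f-1)$.*

The inequality in (b) is the standing assumption $k>\lambda_1$.

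### Earlier work

Cameron [2] introduced linked systems of ordinary symmetric designs. For these, Noda [11] proved the analogue of (iii), and Mathon [9] identified it with a Krein condition. Kodalen [6] used an idempotent of the associated scheme to represent such systems as linked simplices.

For group divisible designs, the only proof of Theorem 1 that I know is the original one. It has four stages:

1. Determine the parameters, using an identity of Bose (Lemmas 2.1 and 3.3, Theorem 3.4 and Proposition 3.5 of [4]).
2. Construct the scheme and compute its intersection matrices and eigenmatrices.
3. Compute the Krein parameters and decide which of the relevant ones vanish.
4. Apply the Krein condition and the absolute bound, both quoted from [1].

Ryabov [12] recently characterised uniformity for schemes of this shape, also through eigenmatrices and Krein parameters. He quotes the correspondence from [4].

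### What is new

Our proof replaces stage 1 by the observation that a matrix with $M^2=s^2M$ has at most one nonzero eigenvalue. It replaces stages 2–4 by identity (5) below, which is checked by squaring the entries of two matrices. Only elementary linear algebra is used, and Theorem 1 no longer depends on Theorem 2. We also show that the corrected bound (iii) is sharp, and that (ii) holds without the hypothesis $2k\le v$.

The ingredients are classical. Evaluating a triple product in two ways is used in [4, Lemma 3.3] and [6, §2]. The map $u\mapsto uu^\top$ is Gerzon's device [8]. Applying a polynomial that vanishes on the inner products is the method of Koornwinder [7] and of Delsarte, Goethals and Seidel [3].

Our Gram matrix $G$ is a multiple of the idempotent $E_1$ of [4]. The saving comes from writing it down directly and noticing that a quadratic polynomial, applied entrywise, makes it block diagonal.

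## 2. Proof of Theorem 1

The matrices
$$P=I-\tfrac1nK,\qquad Q=\tfrac1nK-\tfrac1vJ,\qquad \tfrac1vJ$$
are mutually orthogonal projections with sum $I$. Their ranks are $d$, $m-1$ and $1$.

**Lemma 3.** *Let $f\ge3$ and $s=\sigma-\tau$. Then $s^2=k-\lambda_1$, and the matrices*
$$U_{ii}=P,\qquad U_{ij}=\frac1s\Big(A_{ij}-\frac kvJ\Big)\quad(i\ne j)$$
*satisfy*
$$U_{ij}U_{jl}=U_{il}\qquad\text{for all } i,j,l,\text{ distinct or not.} \tag{1}$$

*Proof.* The projection $I-J/v=P+Q$ commutes with every $A_{ij}$. Put $B_{ij}=A_{ij}(P+Q)=A_{ij}-\frac kvJ$. Multiplying (L1) and (L2) by $P+Q$ gives, for distinct indices,
$$B_{ij}B_{ji}=M:=(k-\lambda_1)P+\theta Q,\qquad B_{ij}B_{jl}=sB_{il}, \tag{2}$$
where $\theta=k-\lambda_1+n(\lambda_1-\lambda_2)$. Using a third index $l$, we get
$$B_{ij}M=B_{ij}B_{jl}B_{lj}=sB_{il}B_{lj}=s^2B_{ij}. \tag{3}$$

Multiplying on the left by $B_{ji}$ gives $M^2=s^2M$. So the eigenvalues $k-\lambda_1$ and $\theta$ of $M$ lie in $\{0,s^2\}$. They are distinct and the first is positive. Hence $k-\lambda_1=s^2$, $\theta=0$ and $M=s^2P$.

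Now (2) gives (1) when $i\ne j$ and $j\ne l$. The remaining cases follow from (3), its transpose, and $P^2=P$. ∎

### The identity

To a point $x\in\Omega_i$ assign the column $u_x$ of $U_{1i}$ indexed by $x$. By (1), these $fv$ vectors lie in the $d$-dimensional space $\operatorname{im}P$, and their Gram matrix is the block matrix $G=(U_{ij})$.

Let $H=G\circ G$ be the entrywise square of $G$. Since $\langle u_x,u_y\rangle^2=\operatorname{tr}(u_xu_x^\top u_yu_y^\top)$, it is the Gram matrix of the symmetric operators $u_xu_x^\top$ on $\operatorname{im}P$. Hence
$$H\text{ is positive semidefinite}\qquad\text{and}\qquad \operatorname{rank}H\le \tfrac12 d(d+1). \tag{4}$$

We compute $H$ block by block. Put
$$\beta=1-\frac2n,\qquad \gamma=\frac{v-2k}{vs}.$$
For $i\ne j$, each row of $U_{ij}$ has $k$ entries $\frac{v-k}{vs}$ and $v-k$ entries $-\frac{k}{vs}$. Taking traces in $U_{ij}U_{ji}=P$ therefore gives $s^2d=k(v-k)$. The two entries thus have sum $\gamma$ and product $-d/v^2$, so
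$$U_{ij}\circ U_{ij}=\gamma U_{ij}+\frac d{v^2}J .$$
For the diagonal blocks,
$$P\circ P=\beta I+\frac1{n^2}K=\beta P+\Big(1-\frac1n\Big)Q+\frac d{v^2}J .$$
Together these say
$$\boxed{\;H=\gamma G+\frac d{v^2}J_{fv}+I_f\otimes D,\qquad D=(\beta-\gamma)P+\Big(1-\frac1n\Big)Q.\;} \tag{5}$$

### Proof of (i) and (ii)

From $U_{ij}P=U_{ij}$ we get $U_{ij}K=0$, that is, $A_{ij}K=\frac kmJ$. So $\alpha=k/m$ is an integer with $1\le\alpha\le n-1$. Consequently
$$s^2=\frac{m\,\alpha(n-\alpha)}{n-1}\ge m\qquad\text{and}\qquad |\gamma|=\frac{|1-2\alpha/n|}{s}\le\frac{\beta}{\sqrt m}.$$
Thus $D$ is positive semidefinite, and its rank is as follows.

- If $n=2$, then $k=m$ and $\beta=\gamma=0$, so $\operatorname{rank}D=m-1$.
- If $n\ge3$, then $\beta>\gamma$, so $\operatorname{rank}D=d+m-1=v-1$.

In both (i) and (ii) we have $\gamma\ge0$, so all three summands of $H$ in (5) are positive semidefinite. The last two have orthogonal images, because $DJ=0$, so their sum has rank $1+f\operatorname{rank}D$. Adding $\gamma G$ cannot lower this rank, since the kernel of a sum of positive semidefinite matrices is the intersection of their kernels. By (4),
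$$f\cdot\operatorname{rank}D\le\tfrac12d(d+1)-1=\tfrac12(d+2)(d-1).$$
For $n=2$ we have $d=m$, and this is (i). For $n\ge3$ it is (ii).

### Proof of (iii)

Let $w$ be a nonzero column of $G$. By (1), $Gw=fw$ and each of the $f$ blocks of $w$ lies in $\operatorname{im}P$. So (5) gives
$$Hw=(f\gamma+\beta-\gamma)\,w .$$
By (4), $\beta+(f-1)\gamma\ge0$. Here $\gamma<0$, so
$$f-1\le\frac{\beta}{|\gamma|}=\frac{m(n-2)\,s}{2k-v}=\rho .$$
This completes the proof of Theorem 1. ∎

## 3. Proof of Theorem 2

**(a)** If $f\ge3$, Lemma 3 gives (1). In particular $U_{ij}P=PU_{ij}=U_{ij}$, which is $(*)$.

If $f=2$, define the $U_{ij}$ using $s=\sqrt{k-\lambda_1}$. Condition $(*)$ says that $B_{ij}P=PB_{ij}=B_{ij}$. The first equation of (2), which uses only (L1), then gives $M=MP=s^2P$. So (1) holds in this case too.

The nonzero $(i,i)$ blocks of the $R_a$ form a basis of $\operatorname{span}\{U_{ii},Q,J\}$. For $i\neq j$, the nonzero $(i,j)$ blocks form a basis of $\operatorname{span}\{U_{ij},J\}$. Neither change of basis depends on the indices. In the new bases the multiplication table is
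$$U_{ij}U_{jl}=U_{il},\qquad Q^2=Q,\qquad J^2=vJ,$$
with all mixed products zero. The table does not depend on the indices either, which is uniformity.

The table also shows that
$$\operatorname{span}\{R_0,\dots,R_4\}=\operatorname{span}\{G,\ I_f\otimes P,\ I_f\otimes Q,\ I_f\otimes J,\ J_f\otimes J\},$$
where $G=(U_{ij})$, is closed under multiplication. So the $R_a$ form a scheme.

**(b)** Uniformity for $R_2^{ij}R_2^{jl}$ is (L1) when $l=i$ and (L2) when $l\ne i$. We have $0<k<v$ because $R_2$ and $R_3$ both occur between any two fibres. Summing (L1) over $j$ gives the stated parameters, so $k>\lambda_1$.

Uniformity for $R_2^{ij}R_1^{jj}$ gives $A_{ij}K=\xi A_{ij}+\eta J$ for some $\xi,\eta$. Multiplying on the right by $P$ gives $\xi A_{ij}P=0$. But $A_{ji}A_{ij}P=(k-\lambda_1)P\ne0$, so $\xi=0$. Row sums give $\eta=k/m$, and transposing gives the other half of $(*)$.

Finally, $(*)$ gives $A_{ij}Q=0$. Multiplying (L1) by $Q$ then yields $k-\lambda_1+n(\lambda_1-\lambda_2)=0$, so $\lambda_1\ne\lambda_2$. ∎

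## 4. Two additions

Nothing in this section is needed for the proofs above.

### The corrected bound is sharp

**Proposition 4.** *For every odd prime power $q$ there is a linked system with*
$$m=q^2,\qquad n=q,\qquad k=q^3-q^2,\qquad \sigma-\tau=q,\qquad f=q+1 .$$
*It satisfies the hypotheses of Theorem 1(iii) and has $f=1+\rho$.*

Systems with these parameters arise from the linked relative difference sets that Muzychuk and Ryabov constructed in Heisenberg groups [10]; see also [12, §4.2]. Their existence is therefore not new. We give a direct construction so that the correction can be checked here.

*Proof.* Let $F=\mathbb F_q$, and let $\varepsilon\in F$ be a nonsquare. On $F^2$ put $\langle x,y\rangle=x_1y_1-\varepsilon x_2y_2$ and $N(x)=\langle x,x\rangle$. Since $N$ is the norm of $\mathbb F_{q^2}$ over $F$, it takes the value $0$ once and every other value $q+1$ times.

Index the fibres by $F\cup\{\infty\}$. Each fibre is a copy of $F^2\times F$, divided into the $q^2$ classes $\{x\}\times F$. For distinct $i,j\in F$ define
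$$\varphi_{ij}(x,y)=\frac{N(y-x)}{j-i},\qquad \varphi_{i\infty}(x,y)=-\varphi_{\infty i}(y,x)=iN(y)+2\langle x,y\rangle .$$
For any two distinct indices $i,j$, join $(x,a)\in\Omega_i$ to $(y,b)\in\Omega_j$ when $b-a=\varphi_{ij}(x,y)$. This relation is symmetric, and each point has $q^2$ neighbours in every other fibre.

*Condition (L1).* The common neighbours in $\Omega_j$ of distinct points $(x,a),(x',a')\in\Omega_i$ correspond to the solutions $y$ of
$$\varphi_{ij}(x,y)-\varphi_{ij}(x',y)=a'-a.$$
There are none if $x=x'$. Otherwise the left side is a nonconstant affine function of $y$, and there are $q$. So (L1) holds with $(k,\lambda_1,\lambda_2)=(q^2,0,q)$.

*Condition (L2).* For distinct $i,j,l$ put $\Phi=\varphi_{ij}(x,y)+\varphi_{jl}(y,z)+\varphi_{li}(z,x)$. Expanding gives
$$\Phi=\frac{N\big((j-l)x+(l-i)y+(i-j)z\big)}{(j-l)(l-i)(i-j)}\qquad\text{if } i,j,l\in F,$$
$$\Phi=\frac{N\big(y-x+(j-i)z\big)}{j-i}\qquad\text{if } l=\infty .$$
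The cases $i=\infty$ and $j=\infty$ are cyclic shifts of the second formula. In every case $x$, $y$ and $z$ all have nonzero coefficients inside $N$. So, as a function of $z$, $\Phi$ takes the value $0$ once and every other value $q+1$ times.

The common neighbours in $\Omega_l$ of $(x,a)\in\Omega_i$ and $(y,b)\in\Omega_j$ correspond to the solutions $z$ of
$$\Phi=\varphi_{ij}(x,y)-(b-a).$$
The right side is zero exactly when the two points are joined. So (L2) holds with $(\sigma,\tau)=(1,q+1)$.

The complementary system has $k=q^3-q^2$ and $\sigma-\tau=q$. For it, $2k-v=q^2(q-2)=m(n-2)>0$ and $k(v-k)/d=q^2$. Hence $\rho=q$. ∎

For $q=3$ and $q=5$ the parameters are $(27,18,9,3,9,12)$ and $(125,100,25,5,75,80)$. Table 1 of [4] lists the upper bounds $3$ and $5$ for them. The exact maxima for those two rows are $4$ and $6$.

### The second bound needs no condition on $k$

**Proposition 5.** *The inequality in Theorem 1(ii) holds for every linked system with $f\ge3$ and $n\ge3$.*

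*Proof.* The inequality is unchanged by complementation. By Theorem 1(ii), we may therefore assume $\sigma>\tau$ and $2k>v$, so that $\gamma<0$.

Row sums in (L1) and (L2), together with $\theta=0$, give $k^2=\lambda_2v=sk+\tau v$. Hence
$$\gamma s^2=s-\frac{2sk}{v}=s-2(\lambda_2-\tau)$$
is a negative integer, and $1/|\gamma|\le s^2$. Also $\beta\le(1-1/n)^2=d^2/v^2$ and $s^2=k(v-k)/d\le v^2/(4d)$. By Theorem 1(iii),
$$f\le1+\frac{\beta}{|\gamma|}\le 1+\beta s^2\le1+\frac d4 .$$
Since $f\ge3$, this forces $d\ge8$. Since $n\ge3$, we have $2(v-1)\le3d-2$. Therefore
$$\frac{(d+2)(d-1)}{2(v-1)}\ \ge\ \frac{(d+2)(d-1)}{3d-2}\ =\ 1+\frac d4+\frac{d(d-6)}{4(3d-2)}\ >\ f. \qquad ∎$$
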